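\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cli}{\cC^{\mathit{li}}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\un}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uxi}{\boldsymbol{\xi}}

\numberwithin{equation}{section}

\begin{document}

\title[Uniform approximation on conics]
{A short proof of Roy's theorem on uniform approximation on conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the points $(\xi_1,\xi_2)$ of a real conic defined over $\bQ$ for which $1,\xi_1,\xi_2$ are linearly independent over $\bQ$. A theorem of Roy says that their uniform exponent of rational approximation never exceeds the inverse of the golden ratio, and that this value is reached on a countably infinite set. We give a short proof of this theorem in its sharper projective form. The argument covers all conics at once, the parabola included, and the only arithmetic result that it imports is the solvability of Pell's equation.
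\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For $(\xi_1,\xi_2)\in\bR^2$, write $\lambda(\xi_1,\xi_2)$ for the supremum of the real numbers $\lambda$ such that, for all large $X$, some non-zero $(x_0,x_1,x_2)\in\bZ^3$ satisfies
\[
 |x_0|\le X \et \max\{|x_0\xi_1-x_1|,\,|x_0\xi_2-x_2|\}\le X^{-\lambda}.
\]
This is the \emph{uniform exponent of approximation} to the point. It lies between $1/2$ and $1$ when $1,\xi_1,\xi_2$ are linearly independent over $\bQ$. For such points on the parabola $\xi_2=\xi_1^2$, H.~Davenport and W.~M.~Schmidt \cite{DS} lowered the upper bound to $1/\gamma=0.618\ldots$, where $\gamma=(1+\sqrt5)/2$. D.~Roy showed in \cite{Rcubic} that their bound is attained, and then passed from the parabola to an arbitrary conic in \cite[Theorem 1.2]{Rconic}.

\begin{theorem}[Roy]
\label{intro:thm}
Let $f\in\bQ[x_1,x_2]$ be an irreducible polynomial of degree $2$ with infinitely many real zeros. Among the real zeros $(\xi_1,\xi_2)$ of $f$ with $1,\xi_1,\xi_2$ linearly independent over $\bQ$, the largest value of $\lambda(\xi_1,\xi_2)$ is $1/\gamma$, and it is taken on a countably infinite set.
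\end{theorem}

We know of two proofs. The original one separates the conics that are projectively equivalent over $\bQ$ to the parabola from the others. For the former, it quotes the upper bound from \cite{DS}, the examples from \cite{Rcubic}, and the countability from work of S.~Fischler, D.~Zelo \cite{Z} and P.~Bel \cite{B}. The second proof is contained in the extension to quadratic hypersurfaces by A.~Po\"els and Roy \cite{PR}, which followed work of D.~Kleinbock and N.~Moshchevitin \cite{KM}. There, both the upper bound and the countability rest on the transference theorem of \cite{NPR}.

The proof below uses none of these results. We keep the minimal points of \cite{DS} and several ideas of \cite{Rconic}: the operator $\psi$, the bound for a point in terms of two planes containing it, the relation of Proposition \ref{iii:prop}, and the recurrences, started from Pell's equation, which produce the examples. The simplification comes from four observations.

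\begin{enumerate}
\item One identity, \eqref{i:eq:identity}, gives an estimate for $\psi$ which serves twice. It replaces \cite[Lemma 4.2]{Rconic} and \cite[Lemma 6.1]{PR} in the proof of countability. It also shows at once that large minimal points lie off the conic, so the parabola needs no separate treatment. That last fact is known: see \cite[Lemma 2]{DS} and \cite[Theorem 2.2(iv)]{PR}, and compare \cite{KM,Rmeasure}.
\item One chain of inequalities, \eqref{i:eq:chain}, gives the upper bound in a line, with no determinant estimate. It also supplies the growth estimates needed for countability.
\item After a shift of indices, the vectors $\uy_k$ and the coefficients $t_k$ in Roy's construction obey the \emph{same} linear recurrence. (For the Markoff extremal numbers of \cite{Rmarkoff}, the $t_k$ are proportional to a coordinate of the $\uy_k$.) The required point is then just $\lim \uy_k/t_k$, and a one-line induction gives the rate of convergence. This replaces the norm comparisons, infinite products and projective distances of \cite[Lemmas 5.2 and 5.3]{Rconic}.
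\item Rational reflections turn one example into infinitely many, so the uniqueness statement \cite[Lemma 5.4]{Rconic} is not needed.
\end{enumerate}

Section \ref{sec:proj} states the projective theorem and deduces Theorem \ref{intro:thm} from it. Sections \ref{sec:i}, \ref{sec:iii} and \ref{sec:ii} deal in turn with the upper bound, countability and existence.

\section{The theorem in projective form}
\label{sec:proj}

We write $\|\ \|$ for the maximum norm on $\bR^3$, $\wedge$ for the cross product, and $x_0,x_1,x_2$ for the coordinates of a vector $\ux$. Given $\Xi=[\uxi]\in\bP^2(\bR)$ and $X\ge1$, put
\[
 D_{\uxi}(X)=\min\{\|\ux\wedge\uxi\|\,;\,\ux\in\bZ^3,\ 0<\|\ux\|\le X\}.
\]
A number $\lambda\ge0$ is an \emph{exponent of approximation} to $\Xi$ if
\[
 \limsup_{X\to\infty}X^\lambda D_{\uxi}(X)
\]
is finite, and a \emph{strict} one if this upper limit is finite and positive. The supremum of the exponents of approximation to $\Xi$ is denoted $\lambda(\Xi)$. These notions are those of \cite[\S2]{Rconic}. The statement that we prove is \cite[Theorem 2.3]{Rconic}, with the explicit constant $0.005$ obtained in that paper.

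\begin{theorem}[Roy]
\label{proj:thm}
Let $\varphi\in\bQ[x_0,x_1,x_2]$ be a quadratic form, irreducible over $\bQ$, whose zero set $\cC\subset\bP^2(\bR)$ has more than one element. Let $\Cli$ be the set of points of\/ $\cC$ whose homogeneous coordinates are linearly independent over $\bQ$.
\begin{itemize}
\item[(i)] If $1/\gamma$ is an exponent of approximation to a point of\/ $\Cli$, then it is a strict one.
\item[(ii)] The number $1/\gamma$ is an exponent of approximation to infinitely many points of\/ $\Cli$.
\item[(iii)] Only countably many $\Xi\in\cC$ satisfy $\lambda(\Xi)>1/\gamma-0.005$.
\end{itemize}
\end{theorem}

For $\uxi=(1,\xi_1,\xi_2)$, the seminorm $L(\ux)=\|\ux-x_0\uxi\|$ satisfies
\begin{equation}
\label{proj:eq:L}
 L(\ux)\le\|\ux\wedge\uxi\|\le2\|\uxi\|L(\ux)
 \et
 |x_0|\le\|\ux\|\le\|\uxi\|\,|x_0|+L(\ux).
\end{equation}
Hence $\lambda([\uxi])=\lambda(\xi_1,\xi_2)$. Moreover, (i) gives $\lambda(\Xi)\le1/\gamma$ on $\Cli$, since a larger exponent would force $X^{1/\gamma}D_{\uxi}(X)\to0$. So Theorem \ref{intro:thm} follows by taking for $\varphi$ the homogenization of $f$.

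By a \emph{rational plane} we mean a plane of $\bR^3$ spanned by two integer vectors. A vector has $\bQ$-linearly independent coordinates exactly when it lies in no rational plane. As $\varphi$ has no rational linear factor, it vanishes identically on no rational plane. Each such plane therefore accounts for at most two points of $\cC$, and $\cC\setminus\Cli$ is countable.

Let $\Phi$ be the symmetric bilinear form determined by
\begin{equation}
\label{proj:eq:Phi}
 \varphi(a\ux+b\uy)=a^2\varphi(\ux)+ab\,\Phi(\ux,\uy)+b^2\varphi(\uy),
\end{equation}
so that $\Phi(\ux,\ux)=2\varphi(\ux)$. Following \cite{Rconic}, put
\[
 \psi(\ux,\uy)=\Phi(\ux,\uy)\ux-\varphi(\ux)\uy.
\]
When $\varphi(\ux)\ne0$, the linear map $\psi(\ux,\cdot)$ is $-\varphi(\ux)$ times the reflection $\uy\mapsto\uy-\Phi(\ux,\uy)\ux/\varphi(\ux)$, which has order two and preserves $\varphi$. It thus induces an involution $\sigma_\ux$ of $\bP^2(\bR)$ with $\sigma_\ux(\cC)=\cC$.

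\section{Proof of Part (i) of the theorem}
\label{sec:i}

In this section and the next, we scale $\varphi$ to have integer coefficients. We fix $\uxi=(1,\xi_1,\xi_2)$ with $\Xi=[\uxi]\in\Cli$, and an exponent of approximation $\lambda$ to $\Xi$ with $1/2<\lambda<1$. Implied constants may depend on $\varphi$, $\uxi$ and $\lambda$.

A bilinear map $B$ with $B(\uxi,\uxi)=0$ satisfies
\[
 B(\ux,\uy)=B(\ux-x_0\uxi,\uy)+x_0B(\uxi,\uy-y_0\uxi).
\]
This applies to $\wedge$ and to $\Phi$. So, for all $\ux,\uy\in\bR^3$, we have
\begin{equation}
\label{i:eq:bilinear}
 \|\ux\wedge\uy\|+|\Phi(\ux,\uy)|\ll\|\uy\|L(\ux)+\|\ux\|L(\uy),
 \qquad
 |\varphi(\ux)|\ll\|\ux\|L(\ux).
\end{equation}

\begin{lemma}
\label{i:lemma:psi}
Let $\ux,\uy\in\bZ^3$ with $1\le x_0\le y_0$ and $L(\uy)\le L(\ux)\le1$. Then $\uw=\psi(\ux,\uy)\in\bZ^3$ satisfies
\[
 L(\uw)\ll y_0L(\ux)^2
 \et
 \|\uw\|\ll y_0L(\ux)^2+\frac{x_0^2\,|\varphi(\uy)|}{y_0}.
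\]
\end{lemma}

\begin{proof}
By \eqref{i:eq:bilinear}, each of $\|\ux\wedge\uy\|$, $|\Phi(\ux,\uy)|$ and $|\varphi(\ux)|$ is $\ll y_0L(\ux)$. This gives the first estimate, since $L(\uw)\le|\Phi(\ux,\uy)|L(\ux)+|\varphi(\ux)|L(\uy)$. Next, \eqref{proj:eq:Phi} yields
\begin{equation}
\label{i:eq:identity}
 y_0w_0=x_0^2\,\varphi(\uy)-\varphi(x_0\uy-y_0\ux).
\end{equation}
As $\|x_0\uy-y_0\ux\|\le\|\ux\wedge\uy\|$, the last term is $\ll y_0^2L(\ux)^2$ in absolute value. The second estimate follows, because $\|\uw\|\ll|w_0|+L(\uw)$.
\end{proof}

For $q=1,2,\dots$, round the coordinates of $q\uxi$ to the nearest integers. The values of $L$ at the resulting points lie in $(0,1/2]$, and their infimum is $0$ because $\lambda>0$. Keep the points at which $L$ is smaller than at all the earlier ones. These are the \emph{minimal points} $\ux_1,\ux_2,\dots$, with first coordinates $1=X_1<X_2<\cdots$. By construction, $L(\ux)\ge L(\ux_i)$ for every non-zero $\ux\in\bZ^3$ with $|x_0|<X_{i+1}$. So the $\ux_i$ are primitive, hence pairwise linearly independent, and \eqref{proj:eq:L} gives
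\begin{equation}
\label{i:eq:minimal}
 L(\ux_i)\le D_{\uxi}(X_{i+1}/2)\ll X_{i+1}^{-\lambda}.
\end{equation}

\begin{lemma}
\label{i:lemma:off}
There is an index $i_0\ge1$ such that $\varphi(\ux_i)\ne0$ for all $i>i_0$.
\end{lemma}

\begin{proof}
If $\varphi(\ux_i)=0$, then Lemma \ref{i:lemma:psi} and \eqref{i:eq:minimal} give
\[
 \|\psi(\ux_{i-1},\ux_i)\|\ll X_iL(\ux_{i-1})^2\ll X_i^{1-2\lambda}.
\]
For large $i$, this integer vector must be zero, which means that $\Phi(\ux_{i-1},\ux_i)=\varphi(\ux_{i-1})=0$. Then $\varphi$ vanishes on the rational plane spanned by $\ux_{i-1}$ and $\ux_i$, and this is impossible.
\end{proof}

Let $P_i$ be the plane spanned by $\ux_i$ and $\ux_{i+1}$. The sequence $(P_i)$ is not eventually constant, since $\uxi=\lim\ux_i/X_i$ lies in no rational plane. List as $i_1<i_2<\cdots$ the indices $i>i_0$ with $P_i\ne P_{i-1}$. For $k\ge1$, choose a primitive integer vector $\un_k$ normal to $P_{i_k}$ for the standard scalar product, and put
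\[
 \uy_k=\ux_{i_k},\qquad Y_k=X_{i_k},\qquad L_k=L(\uy_k),\qquad H_k=\|\un_k\|.
\]
For $k\ge2$, we have $P_{i_k-1}=P_{i_{k-1}}$, so $\un_{k-1}$ and $\un_k$ are linearly independent and perpendicular to $\uy_k$. For any two linearly independent $\un,\un'\in\bZ^3$ perpendicular to $\uy_k$, the product $\un\wedge\un'$ is a non-zero integer multiple of the primitive vector $\uy_k$, whence
\begin{equation}
\label{i:eq:planes}
 Y_k\le2\|\un\|\,\|\un'\|.
\end{equation}

\begin{lemma}
\label{i:lemma:chain}
Put $\rho=\lambda/(1-\lambda)$. For $k\ge2$, we have
\begin{equation}
\label{i:eq:chain}
 H_k^\rho\ll L_k^{-1}\ll Y_k\ll H_{k-1}H_k
 \et
 H_{k-1}\ll Y_kD_{\uxi}(Y_k/2).
\end{equation}
\end{lemma}

\begin{proof}
Let $i=i_k$. The vectors $\ux_i\wedge\ux_{i+1}$ and $\ux_{i-1}\wedge\ux_i$ are non-zero integer multiples of $\un_k$ and $\un_{k-1}$ respectively. So \eqref{i:eq:bilinear} and \eqref{i:eq:minimal} give
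\begin{gather*}
 H_k\ll X_{i+1}L_k\ll L_k^{1-1/\lambda}=L_k^{-1/\rho},\\
 H_{k-1}\ll Y_kL(\ux_{i-1})\le Y_kD_{\uxi}(Y_k/2).
\end{gather*}
Lemma \ref{i:lemma:off} and \eqref{i:eq:bilinear} give $1\le|\varphi(\uy_k)|\ll Y_kL_k$. Finally, $Y_k\le2H_{k-1}H_k$ by \eqref{i:eq:planes}.
\end{proof}

To prove Part (i), take $\lambda=1/\gamma$, so that $\rho=\gamma$. Then \eqref{i:eq:chain} yields
\[
 Y_k\ll H_{k-1}H_k\ll Y_kD_{\uxi}(Y_k/2)\,Y_k^{1/\gamma}.
\]
Thus $D_{\uxi}(Y_k/2)\gg Y_k^{-1/\gamma}$ for all $k\ge2$, and the exponent $1/\gamma$ is strict.

\section{Proof of Part (iii) of the theorem}
\label{sec:iii}

Since $\cC\setminus\Cli$ is countable, it is enough to consider $\Xi\in\Cli$ with $\lambda(\Xi)>1/\gamma-0.005=0.6130\ldots$. Section \ref{sec:i} applies to such a point with
\[
 \lambda=79/129=0.6124\ldots \et \rho=1.58.
\]
By \eqref{i:eq:chain}, we have $H_{k-1}\ll Y_k^{1-\lambda}\ll(H_{k-1}H_k)^{1-\lambda}$ and $H_k^\rho\ll H_{k-1}H_k$. These two estimates amount to
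\begin{equation}
\label{iii:eq:H}
 H_{k-1}^{\rho}\ll H_k\ll H_{k-1}^{1/(\rho-1)}.
\end{equation}
In particular $H_{k-1}\ll H_k$, and $H_k\gg Y_k^{1/2}$ tends to infinity.

\begin{prop}
\label{iii:prop}
For all large $k$, we have $[\uy_{k+1}]=\sigma_{\uy_k}([\uy_{k-2}])$.
\end{prop}

\begin{proof}
Put $\uw=\psi(\uy_k,\uy_{k+1})$ and $\un=\uw\wedge\uy_{k-2}$. As $\sigma_{\uy_k}$ is an involution, we have to show that $\un=0$. Since $|\varphi(\uy_{k+1})|\ll Y_{k+1}L_{k+1}$, Lemma \ref{i:lemma:psi} and \eqref{i:eq:bilinear} give
\[
 \|\un\|\ll Y_{k-2}L(\uw)+\|\uw\|L_{k-2}
 \ll Y_{k-2}Y_{k+1}L_k^2+Y_k^2L_{k+1}L_{k-2}.
\]
Suppose that $\un\ne0$. Then $\un$ is linearly independent of at least one of $\un_{k-3}$ and $\un_{k-2}$, and all three are perpendicular to $\uy_{k-2}$. So \eqref{i:eq:planes} gives $Y_{k-2}\ll\|\un\|H_{k-2}$, and therefore
\begin{equation}
\label{iii:eq:main}
 1\ll H_{k-2}Y_{k+1}L_k^2+\big(Y_k^2L_{k+1}\big)\big(H_{k-2}L_{k-2}/Y_{k-2}\big).
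\end{equation}
On the other hand, \eqref{i:eq:chain}, \eqref{iii:eq:H} and the inequality $\rho^2>2$ give
\begin{align*}
 H_{k-2}Y_{k+1}L_k^2
  &\ll H_{k-2}H_{k+1}H_k^{1-2\rho}\\
  &\ll H_k^{1/\rho^2+1/(\rho-1)+1-2\rho}\le H_k^{-0.03},\\
 Y_k^2L_{k+1}
  &\ll H_{k-1}^2H_k^{2-\rho^2}
   \ll H_{k-1}^{2+\rho(2-\rho^2)}\le H_{k-1}^{1.22},\\
 H_{k-2}L_{k-2}/Y_{k-2}
  &\ll H_{k-2}^{1-2\rho}
   \ll H_{k-1}^{(\rho-1)(1-2\rho)}\le H_{k-1}^{-1.25}.
\end{align*}
Thus the right side of \eqref{iii:eq:main} tends to $0$, and $\un\ne0$ can occur for only finitely many $k$.
\end{proof}

Each $\uy_k$ is determined by its class, being primitive with $Y_k>0$. By the proposition, three consecutive terms of large index determine all the later ones, and with them $\Xi=\lim[\uy_k]$. Since $(\bZ^3)^3$ is countable, Part (iii) follows.

\section{Proof of Part (ii) of the theorem}
\label{sec:ii}

We now drop the notation of Sections \ref{sec:i} and \ref{sec:iii}, and use the relation of Proposition \ref{iii:prop} to build a sequence. Its initial terms come from Pell's equation: if $d$ is a positive integer and not a square, then $m^2-dn^2=1$ has solutions in positive integers with $m$ arbitrarily large.

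\begin{lemma}
\label{ii:lemma:start}
After multiplying $\varphi$ by a suitable non-zero rational number, we can find a basis $\uy_1,\uy_2,\uy_3$ of\/ $\bQ^3$ with $\varphi(\uy_1)=\varphi(\uy_2)=\varphi(\uy_3)=1$, such that
\[
 t_0=\Phi(\uy_2,\uy_1),\qquad t_1=\Phi(\uy_3,\uy_2),\qquad t_2=\Phi(\uy_3,\uy_1)
\]
are integers with $0<t_0\le t_1\le t_2$ and $t_1\ge4$.
\end{lemma}

\begin{proof}
Being irreducible, $\varphi$ has rank at least $2$. It is indefinite, since otherwise $\cC$ would have at most one point. After scaling $\varphi$, we may thus write
\[
 \varphi=x_0^2-bx_1^2-cx_2^2
\]
in some basis of $\bQ^3$, with integers $b>0$ and $c\ge0$.

We can arrange that neither $b$ nor $c$ is a non-zero square. If $c=0$, this holds by irreducibility. If $c>0$ and, say, $b$ is a square, then $x_0^2-bx_1^2$ splits, and $\varphi/c=\ell_1\ell_2-\ell_3^2$ for independent rational linear forms $\ell_1,\ell_2,\ell_3$. In new coordinates such that $\ell_1=x_0+x_1+x_2$, $\ell_2=x_0-x_1-x_2$ and $\ell_3=x_1-x_2$, this form becomes $x_0^2-2x_1^2-2x_2^2$.

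Choose positive integers with $r^2-cs^2=1$, taking $r=s=1$ if $c=0$, and then positive integers with $m^2-bn^2=1$ and $m>r$. The vectors $\uy_1,\uy_2,\uy_3$ with coordinates $(r,0,s)$, $(1,0,0)$, $(m,n,0)$ have the required properties, as $(t_0,t_1,t_2)=(2r,2m,2mr)$.
\end{proof}

We extend these data by one and the same recurrence:
\begin{equation}
\label{ii:eq:rec}
\begin{aligned}
 t_{k+1}&=t_{k-1}t_k-t_{k-2} &&(k\ge2),\\
 \uy_{k+1}&=t_{k-1}\uy_k-\uy_{k-2} &&(k\ge3).
\end{aligned}
\end{equation}
The $t_k$ are integers, so the vectors $\uy_k\in\bQ^3$ have a common denominator. From here on, implied constants are independent of $k$.

\begin{lemma}
\label{ii:lemma:seq}
These sequences satisfy
\begin{itemize}
\item[(a)] $\varphi(\uy_k)=1$ for $k\ge1$;
\item[(b)] $2t_k\le t_{k-1}t_k/2\le t_{k+1}\le t_{k-1}t_k$ and $t_{k+1}\ll t_k^\gamma$ for $k\ge2$;
\item[(c)] $\|t_k\uy_{k+1}-t_{k+1}\uy_k\|\ll t_{k-1}$ for $k\ge2$.
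\end{itemize}
\end{lemma}

\begin{proof}
(a) Assume, as is true for $k=3$, that $\varphi$ equals $1$ at $\uy_{k-2},\uy_{k-1},\uy_k$ and that
\[
 \Phi(\uy_{k-1},\uy_{k-2})=t_{k-3},\quad
 \Phi(\uy_k,\uy_{k-1})=t_{k-2},\quad
 \Phi(\uy_k,\uy_{k-2})=t_{k-1}.
\]
The same then holds for $k+1$, because \eqref{ii:eq:rec} gives
\begin{align*}
 \varphi(\uy_{k+1})&=t_{k-1}^2-t_{k-1}^2+1=1,\\
 \Phi(\uy_{k+1},\uy_k)&=2t_{k-1}-t_{k-1}=t_{k-1},\\
 \Phi(\uy_{k+1},\uy_{k-1})&=t_{k-1}t_{k-2}-t_{k-3}=t_k.
\end{align*}

(b) If $0<t_{k-2}\le t_{k-1}\le t_k$ and $t_{k-1}\ge4$, then
\[
 t_{k-1}t_k\ge t_{k+1}\ge(t_{k-1}-1)t_k\ge t_{k-1}t_k/2\ge2t_k.
\]
By induction, this holds for all $k\ge2$. Since $\gamma-1/\gamma=1$, the numbers $e_k=\log(t_{k+1}/t_k^\gamma)$ satisfy
\[
 |e_k+e_{k-1}/\gamma|=\Big|\log\frac{t_{k+1}}{t_{k-1}t_k}\Big|\le\log2.
\]
As $\gamma>1$, they are bounded.

(c) Put $\uv_k=t_k\uy_{k+1}-t_{k+1}\uy_k$. For $k\ge4$, two applications of \eqref{ii:eq:rec} give
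\[
 \uv_k=t_{k-2}\uy_k-t_k\uy_{k-2}=t_{k-2}\uv_{k-2}+\uv_{k-3}.
\]
Choose $M>0$ such that $\|\uv_k\|\le M(t_{k-1}-2)$ for $k=2,3,4$. This bound extends to all $k\ge5$ by induction, since
\[
 t_{k-2}(t_{k-3}-2)+(t_{k-4}-2)=t_{k-1}-2-2(t_{k-2}-t_{k-4})\le t_{k-1}-2.
 \qedhere
\]
\end{proof}

\begin{prop}
\label{ii:prop}
The vectors $\uy_k/t_k$ converge to a representative $\uxi$ of a point $\Xi\in\Cli$. As $[\ux]$ runs through the infinite set $\bP^2(\bQ)\setminus\cC$, the points $\sigma_\ux(\Xi)$ are distinct elements of\/ $\Cli$. The number $1/\gamma$ is an exponent of approximation to $\Xi$ and to each of them.
\end{prop}

\begin{proof}
By Lemma \ref{ii:lemma:seq}(b) and (c),
\[
 \Big\|\frac{\uy_{k+1}}{t_{k+1}}-\frac{\uy_k}{t_k}\Big\|
 \ll\frac{t_{k-1}}{t_kt_{k+1}}\le\frac{2}{t_k^2}
 \qquad(k\ge2).
\]
As $t_{k+1}\ge2t_k$, the limit $\uxi$ exists and
\begin{equation}
\label{ii:eq:approx}
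 \|\uy_k-t_k\uxi\|\ll t_k^{-1}.
\end{equation}
By Lemma \ref{ii:lemma:seq}(a), we have $\varphi(\uxi)=\lim t_k^{-2}=0$. Suppose that $\uu\cdot\uxi=0$ with $\uu\in\bZ^3$. The rational numbers $\uu\cdot\uy_k$ have a common denominator and tend to $0$ by \eqref{ii:eq:approx}, so they vanish for large $k$. Reading \eqref{ii:eq:rec} backwards, we see that they vanish for all $k\ge1$, and so $\uu=0$. Thus $\uxi\ne0$ and $\Xi=[\uxi]\in\Cli$.

Let $A\in\mathrm{GL}_3(\bQ)$. Then $A\uxi$ also has $\bQ$-linearly independent coordinates. Choose positive integers $N$ and $C$ such that each $NA\uy_k$ is an integer vector, necessarily non-zero, of norm at most $Ct_k$. For $Ct_k\le X<Ct_{k+1}$, we deduce from \eqref{ii:eq:approx} and Lemma \ref{ii:lemma:seq}(b) that
\[
 D_{A\uxi}(X)\le N\|A(\uy_k-t_k\uxi)\wedge A\uxi\|
 \ll t_k^{-1}\ll t_{k+1}^{-1/\gamma}\ll X^{-1/\gamma},
\]
with constants independent of $k$ and $X$. Taking for $A$ the identity or $\psi(\ux,\cdot)$, we find that $\Xi$ and all the $\sigma_\ux(\Xi)$ are points of $\Cli$ admitting the exponent $1/\gamma$.

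It remains to show that $\sigma_\ux(\Xi)$ determines $[\ux]$. The rational linear form $\Phi(\ux,\cdot)$ is non-zero at $\ux$, hence it is non-zero at $\uxi$. So $\uxi$ and $\psi(\ux,\uxi)$ span the same plane as $\uxi$ and $\ux$. This plane is not rational, as it contains $\uxi$. Its only rational vectors are therefore the multiples of $\ux$.
\end{proof}

This establishes Part (ii) and completes the proof of Theorem \ref{proj:thm}.

\end{document}
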